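# A Dichotomy for Deleting Red-Minors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal F$ be a finite family of annotated graphs, that is, graphs with a set of red vertices. *Annotated $\mathcal F$-Deletion* asks for a smallest vertex set whose removal destroys all red-minors from $\mathcal F$. Bentert, Cavallaro, and Wiederrecht conjectured that, for a large class of patterns, this problem is polynomial-time solvable whenever the red vertices have bounded bidimensionality.

We prove this for every family in which each component of each member has a red vertex and some member has a plane drawing with all red vertices on the outer face. If all members have an edge, this gives a dichotomy on red-minor-closed classes: the problem is polynomial-time solvable if the class excludes a planar annotated graph, and NP-complete otherwise.

Our algorithm deletes irrelevant vertices until the treewidth is logarithmic and then runs a new single-exponential dynamic program. We also determine the reach of this method: such a reduction exists if and only if some member of $\mathcal F$ has a drawing as above.

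## 1 Introduction

*Vertex Cover*, *Feedback Vertex Set* and *Treewidth-$\eta$ Deletion* are cases of a single problem. One fixes finitely many graphs, at least one of them planar, and deletes as few vertices as possible so that none of them remains as a minor. Two classical theorems settle its complexity on minor-closed classes. If the class contains all planar graphs, the problem is NP-complete [LY80]. Otherwise the class has bounded treewidth [RS86] and dynamic programming applies.

Often only the structure around some terminals matters. An *annotated graph* $(G,R)$ is a graph with a set $R$ of *red* vertices. An annotated graph $(H,B)$ is a *red-minor* of $(G,R)$ if $H$ has a minor model in $G$ in which the branch set of every vertex of $B$ meets $R$. We call $(G,R)$ *$\mathcal F$-free* if no member of $\mathcal F$ is a red-minor of it.

*Annotated $\mathcal F$-Deletion* asks whether $(G,R)$ can be made $\mathcal F$-free by deleting at most $k$ vertices, red or not. For example, if $\mathcal F$ consists of an edge with two red ends, the task is to separate all terminals from each other. This leads to our question.

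> *On which red-minor-closed classes is Annotated $\mathcal F$-Deletion tractable?*

**Our result.** We call a finite family $\mathcal F$ *anchored* if every member has an edge and every component of every member has a red vertex. An annotated graph is *red-outerplanar* if it has a plane drawing with all red vertices on the outer face.

**Theorem 1.1.** *Let $\mathcal F$ be an anchored family with a red-outerplanar member, and let $\mathcal C$ be a red-minor-closed class. If some planar annotated graph is not in $\mathcal C$, then Annotated $\mathcal F$-Deletion is polynomial-time solvable on $\mathcal C$. Otherwise it is NP-complete on $\mathcal C$.*

The *bidimensionality* $\mathsf{bidim}(G,R)$ is the order of the largest all-red square grid that is a red-minor of $(G,R)$. The tractable classes in Theorem 1.1 are exactly those of bounded bidimensionality. They may have unbounded treewidth, arbitrarily large clique minors and arbitrarily large optimal solutions.

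Bentert, Cavallaro, and Wiederrecht [BCW26] proved the same dichotomy for one problem, *Terminal Cyclability*. They conjectured that annotated deletion is in XP, parameterized by bidimensionality, for a large class of connected patterns. Theorem 1.1 confirms this. It covers, among others:

- *Multiway Cut* with deletable terminals, and its variant that allows $\ell$ terminals per component;
- deleting an all-red copy of any fixed outerplanar graph with an edge;
- making all components that contain a terminal $H$-minor-free, for any connected planar $H$ with an edge;
- reducing the torso treewidth of the terminals to a fixed value.

### 1.1 A closer look at our result

Write $\mathsf{opt}(G,R)$ for the minimum size of a solution. A vertex is *irrelevant* if its deletion does not change $\mathsf{opt}$. Following [BCW26], a problem has the *weak irrelevant vertex property* if irrelevant vertices can be found efficiently until the treewidth is logarithmic.

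**Theorem 1.2.** *Let $\mathcal F$ be anchored with a red-outerplanar member. For every $b$ there are constants $c,t$ and a polynomial-time algorithm that, given $(G,R)$ with $\mathsf{bidim}(G,R)\le b$ and $|G|\ge2$, either*

1. *finds an irrelevant vertex outside $R$, or*
2. *certifies that $G$ has no $K_t$-minor and finds a tree-decomposition of width at most $c\log|G|$.*

*The degree of the polynomial does not depend on $b$.*

Neither the hypothesis on $\mathcal F$ nor the logarithm can be dropped.

**Theorem 1.3.**

1. *If an anchored family has no red-outerplanar member, then there are arbitrarily large instances of bounded bidimensionality and treewidth $|G|^{\Omega(1)}$ with no irrelevant vertex.*
2. *For some connected red-outerplanar pattern there are arbitrarily large instances of bidimensionality at most $2$ and treewidth $\Omega(\log|G|)$ with no irrelevant vertex.*

Thus an anchored family has the weak irrelevant vertex property exactly when it has a red-outerplanar member. The second part also answers the request in [BCW26] for another problem that has the weak property but not the ordinary one.

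Logarithmic treewidth is useful only together with a single-exponential algorithm. On general graphs, minor deletion typically needs time $2^{\Omega(w\log w)}$ at treewidth $w$, assuming the Exponential Time Hypothesis [BST20]. We show that excluding a minor removes this obstacle.

**Theorem 1.4.** *Fix a finite family $\mathcal F$ of annotated graphs and integers $t,b$. Given a $K_t$-minor-free annotated graph of bidimensionality at most $b$ and a tree-decomposition of width $w$, one can compute $\mathsf{opt}$ in time $2^{O(w)}|G|^{O(1)}$.*

With $R=\emptyset$, this covers ordinary minor deletion on every proper minor-closed class.

Our results have two limitations. Some constants come from well-quasi-ordering, so we obtain one algorithm for each $b$ and make no uniformity claim. Also, Theorem 1.3(1) rules out only the method: the complexity for families with no red-outerplanar member remains open.

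### 1.2 Related work

**Annotated graphs.** Protopapas, Thilikos, and Wiederrecht [PTW26] developed the theory of red-minors and showed that annotated deletion is fixed-parameter tractable in the solution size. The structure of bounded bidimensionality is described in [GPW26]. Excluding a red-outerplanar graph bounds the torso treewidth [MSW17, HLMR26]; see [DHMMRS26] for more on such parameters.

**Irrelevant vertices.** The technique is due to Robertson and Seymour [RS95]. For minor deletion with a bounded solution size, see [SST22]. Thilikos and Wiederrecht [TW26] determined when it applies to spanning routing. Logarithmic thresholds were obtained for cycles through terminals in [GRZ25, BCW26]. The strategy of pairing such a threshold with a single-exponential algorithm is that of [BCW26].

**Dynamic programming.** Baste, Sau, and Thilikos [BST23] solve minor deletion in time $2^{O(w\log w)}|G|$, and in single-exponential time on graphs of bounded genus. Our Lemma 6.2 adapts their proof that representatives have linear size. Replacing small-boundary pieces by minors via well-quasi-ordering is an idea from [FLMS12]. Single-exponential algorithms for connectivity problems on minor-free graphs were derived from the structure theorem in [DFT12, RST12].

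### 1.3 Our methods

**Solutions thin out.** Consider concentric cycles that shield a region from the terminals. An optimal solution spends inside the region at most what it would cost to cut the region off. On the other hand, many disjoint paths can cross a band of cycles only if the solution breaks those cycles into many arcs. So the solution has, up to a constant, at least as many vertices in the band as behind it. After logarithmically many bands, only a constant number of vertices and paths remain.

**Deletions become detail.** The remaining solution vertices may lie next to the vertex we want to remove. We show that being able to tolerate a bounded number of deletions is itself expressed by rooted minors of bounded size. Known irrelevant vertex theorems then apply.

**Boundaries on trees.** Our dynamic program stores minors with $O(w)$ vertices. There are only $2^{O(w)}$ unlabelled ones, but $w!$ ways to label a boundary. We use a construction of Diestel, Gorbunov, Jensen, and Thomassen [DGJT99] to place every boundary on a subcubic tree that avoids the processed part of the graph. This tree determines the labelling up to $2^{O(w)}$ choices.

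## 2 Preliminaries

### 2.1 Basics

Graphs are finite and simple, and logarithms are binary. A vertex set is *blank* if it has no red vertex. A *solution* is a set whose deletion leaves an $\mathcal F$-free annotated graph. We let $h$ be the largest number of vertices of a member of $\mathcal F$.

If $\mathcal F$ is anchored, blank components do not affect $\mathcal F$-freeness. We use this throughout Sections 3 to 5.

A *boundaried graph* is an annotated graph $J$ with a set $S$ of labelled vertices, its *boundary*. A *rooted minor* of $J$ is a red-minor with the same boundary, given by a model in which each $s\in S$ lies in its own branch set.

The gluing $O\oplus J$ identifies equally labelled vertices. An identified vertex is red if it is red on either side. We write $J\equiv J'$ if, for every $O$, the graph $O\oplus J$ is $\mathcal F$-free exactly when $O\oplus J'$ is. The *profile* $\Pi(J)$ is the set of rooted minors of $J$ with at most $h$ vertices outside the boundary.

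**Observation 2.1.** *If $\Pi(J)\subseteq\Pi(J')$ and $O\oplus J'$ is $\mathcal F$-free, then so is $O\oplus J$.*

*Proof.* Take a model of a member of $\mathcal F$ in $O\oplus J$. Split the intersection of each branch set with $J$ into connected parts with one boundary vertex each, or keep it whole if it has none. Contract these parts and delete the unused inner vertices of $J$. The result $J_0$ lies in $\Pi(J)\subseteq\Pi(J')$. The member is a red-minor of $O\oplus J_0$, and hence of $O\oplus J'$. ∎

### 2.2 Tools from graph minors

**Proposition 2.2** ([RS95, CGKTW26]). *For fixed $k,d$, the rooted minors on at most $d$ vertices of a graph with at most $k$ boundary vertices can be listed in polynomial time. For blank graphs the degree of the polynomial is an absolute constant. If a blank such graph $J$ has large enough treewidth in terms of $k,d$, then some non-boundary vertex $v$ has the property that $J$ and $J-v$ have the same rooted minors on at most $d$ vertices.*

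In the annotated case, one first guesses a red vertex in each red branch set.

**Proposition 2.3** ([RS10, PTW26]). *Boundaried graphs with a fixed boundary are well-quasi-ordered by the rooted minor relation.*

**Proposition 2.4** ([MSW17, HLMR26]). *For every red-outerplanar $(H,B)$ there is $c$ with the following property. If $(G,R)$ excludes $(H,B)$ as a red-minor, then there are a set $W\supseteq R$ and a tree-decomposition of $G[W]$ with bags of size at most $c$ such that the neighbourhood of every component of $G-W$ lies in a bag.*

**Proposition 2.5** ([PTW26]). *Let $s\geq 2$ and $t\ge3s$. Given $(G,R)$ and a model of $K_t$, one can find in polynomial time either an all-red $K_s$ as a red-minor, or a set $S$ with $|S|<s$ such that the branch sets avoiding $S$ lie in a blank component of $G-S$.*

A *nest* of depth $m$ in $(G,R)$ consists of a set $A$ of *apices*, cycles $C_1,\dots,C_m$ in $G-A$, and vertex sets $U_1,\dots,U_m$ such that

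- $U_i$ is disjoint from $A\cup V(C_i)$, and $N(U_i)\subseteq A\cup V(C_i)$;
- $V(C_{i+1})\cup U_{i+1}\subseteq U_i$ for $i<m$;
- $V(C_1)\cup U_1$ is blank.

In particular, the cycles are disjoint, and a path in $G-A$ from $R$ to $C_j$ meets $C_1,\dots,C_j$.

An *extension* of the nest is a graph $G'$ that contains $G[A\cup V(C_m)\cup U_m]$ as a subgraph and has no other edge with an end in $U_m$. A vertex $v\in U_m$ is a *$(k,d)$-centre* if, for every extension $G'$ and every boundary of at most $k$ vertices outside $U_m$, the uncoloured graphs $G'$ and $G'-v$ have the same rooted minors on at most $d$ vertices.

**Proposition 2.6** ([BCW26, CGKTW26]). *For every $t$ there is $a$ such that for all $b,k,d$ there are a constant $c$ and an algorithm as follows. Given $m\ge1$ and a $K_t$-minor-free $(G,R)$ with $\mathsf{bidim}(G,R)\le b$, it returns either*

1. *a tree-decomposition of width at most $cm$, or*
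2. *a nest of depth $m$ with at most $a$ apices, together with a $(k,d)$-centre.*

*In the second case, the cycles are the outer layers of a mesh that is flat in $G-A$ and has a blank compass. The running time is polynomial in $|G|+m$, with an absolute degree.*

This combines two statements about walls, whose terminology is defined in [BCW26, Section 6]. We explain the translation.

Lemma 6.7 of [BCW26] returns either a tree-decomposition of width linear in $m$, or the set $A$, the flat mesh, and a wall of any prescribed constant order inside the $m$-th layer. This wall is suspended and folio-homogeneous with respect to a bounded apex set containing $A$, in which every apex has been doubled. We let $U_i$ consist of the vertices drawn strictly inside the $i$-th layer.

By [CGKTW26], quoted as Proposition 6.8 in [BCW26], a central vertex of such a wall is irrelevant for rooted minors of bounded size with boundedly many roots outside its compass. The hypotheses concern only the compass and its edges to the apices, so they persist in an extension. We add all apices and their duplicates to the roots. This lets us leave the duplicates unused and disregard new edges between apices.

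## 3 Preparing the toolkit

In this section $\mathcal F$ is anchored. We first show that, behind a small boundary, preserving rooted minors preserves the optimum.

**Lemma 3.1.** *For every $p$ there is $d=d(p)$ with the following property. Let $K$ be a blank set in $(G,R)$, let $v\in K$, and let $X$ be a solution for $G-v$. Let $S\subseteq V(G)\setminus K$ satisfy $|S|\le p$ and $N(K)\subseteq S\cup X$. Let $J$ be the uncoloured graph $G[K\cup S]$ with boundary $S$. If $J$ and $J-v$ have the same rooted minors on at most $d$ vertices, then $\mathsf{opt}(G,R)\le|X|$.*

*Proof.* For $Y\subseteq V(J)$, let $J\ominus Y$ arise by deleting $Y\setminus S$ and all edges at $Y\cap S$. For $Y_0\subseteq S$, an integer $i\le2p$ and a profile $\Pi$, consider the following property of a blank boundaried graph $J$:

$$\text{there is } Y\supseteq Y_0 \text{ with } |Y|\le i \text{ and } \Pi(J\ominus Y)\subseteq\Pi. \tag{1}$$

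This property passes to rooted minors. Indeed, given a rooted minor $J'$, let $Y'$ consist of its vertices whose branch sets meet $Y$. Then $Y_0\subseteq Y'$, $|Y'|\le|Y|$, and $J'\ominus Y'$ is a rooted minor of $J\ominus Y$.

By Proposition 2.3, each property (1) is characterised by finitely many excluded rooted minors. For $|S|\le p$ there are finitely many such properties. Let $d$ bound the order of all their excluded minors. Then $J$ and $J-v$ satisfy the same properties (1).

If $|X\cap K|>p$, then $(X\setminus K)\cup S$ is a smaller solution for $G$, because it cuts off the blank set $K$. So assume $|X\cap K|\le p$.

Put $Y=X\cap(K\cup S)$ and $Y_0=X\cap S$. Applying (1) to $J-v$ and transferring it to $J$ gives $Y'\supseteq Y_0$ with $|Y'|\le|Y|$ and
$$\Pi(J\ominus Y')\subseteq\Pi\big((J-v)\ominus Y\big).$$

Let $O$ be $G-K-(X\setminus Y)$ with boundary $S$, where the vertices of $Y_0$ are made blank and isolated. Then $O\oplus((J-v)\ominus Y)$ is $G-v-X$ plus isolated blank vertices, so it is $\mathcal F$-free. By Observation 2.1, so is $O\oplus(J\ominus Y')$. This graph contains $G-((X\setminus Y)\cup Y')$ as a subgraph. Hence $(X\setminus Y)\cup Y'$ is a solution of size at most $|X|$. ∎

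**Lemma 3.2.** *For every $b$ there is $t$ such that, given $(G,R)$ with $\mathsf{bidim}(G,R)\le b$ and a model of $K_t$, one can find an irrelevant vertex outside $R$ in polynomial time.*

*Proof.* Apply Proposition 2.5 with $s=(b+2)^2$. An all-red $K_s$ is impossible. So we obtain a set $S$ with $|S|<s$ and a blank component $K$ of $G-S$ that has a $K_{t-s}$-minor.

For large $t$, Proposition 2.2 gives a vertex $v\in K$ that preserves all rooted minors of $G[K\cup S]$ on at most $d(s)$ vertices. We find it by testing each vertex. Lemma 3.1 gives $\mathsf{opt}(G,R)\le\mathsf{opt}(G-v,R)$, and the reverse inequality always holds. ∎

## 4 Thinning inside a nest

Let $\mathcal F$ be anchored with a red-outerplanar member. Take $c$ from Proposition 2.4 for this member and put $\ell=4c$.

Fix an $n$-vertex instance $(G,R)$, a nest of depth $m$ with at most $a$ apices, a vertex $v\in U_m$, and a minimum solution $X$ for $G-v$. Put
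$$X^+=X\cup\{v\},\qquad G^\circ=G-A-X^+,\qquad x_i=|X^+\cap U_i|.$$
The graph $G^\circ$ is $\mathcal F$-free. Let $\kappa_i$ be the maximum number of disjoint $R$–$C_i$ paths in $G^\circ$.

Such paths end at their first vertex on $C_i$, so they avoid $U_i$. By Menger's theorem, some set $Z_i$ of $\kappa_i$ vertices outside $U_i$ meets all of them. Let $K_i$ be the union of the components of
$$G-A-Z_i-(X\setminus U_i)$$
that meet $U_i$.

**Lemma 4.1.** *The set $K_i$ is blank, and $x_i\le\kappa_i+a+1$.*

*Proof.* A path from $R$ to $U_i$ in the displayed graph would start with an $R$–$C_i$ path in $G^\circ-Z_i$. No such path exists, so $K_i$ is blank.

Consequently, all components of that graph that contain a red vertex lie in $G-X^+$. Hence $(X\setminus U_i)\cup A\cup Z_i$ is a solution for $G$, and so for $G-v$. Minimality of $X$ gives $|X\cap U_i|\le a+\kappa_i$. ∎

The next lemma is the only place where we use the red-outerplanar member.

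**Lemma 4.2.** *If $i+\ell\le m$, then $\kappa_{i+\ell}\le\ell+x_i-x_{i+\ell}$.*

*Proof.* Let $\mathcal P$ be a maximum family of disjoint $R$–$C_{i+\ell}$ paths in $G^\circ$. Let $\mathcal A$ be the set of components of the graphs $C_j-X^+$ for $i<j\le i+\ell$. We call them *arcs*. These cycles lie in $U_i\setminus U_{i+\ell}$, so
$$|\mathcal A|\le\ell+x_i-x_{i+\ell}.$$

Let $I$ be the bipartite graph that joins a path to each arc it meets. Every path has degree at least $\ell$ in $I$. We claim that $I$ has treewidth at most $2c$.

Apply Proposition 2.4 to $G^\circ$, obtaining $W$ and a tree-decomposition of $G^\circ[W]$. Replace each bag by the set of paths and arcs that meet it. The new bags have size at most $2c$.

For each component $D$ of $G^\circ-W$, fix a node whose original bag contains $N(D)$. Every path that meets $D$ also meets $N(D)$, because it starts in $R\subseteq W$. Every arc that meets $D$ either meets $N(D)$ or lies inside $D$. For each arc inside $D$, attach a leaf to the fixed node, whose bag is the new bag of that node together with this arc.

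Every edge of $I$ is now covered. The bags containing a given path or arc form a subtree, since it is connected and each set $N(D)$ lies in one bag. This proves the claim.

It follows that
$$4c\,|\mathcal P|\le|E(I)|\le2c\,(|\mathcal P|+|\mathcal A|).$$
Hence $|\mathcal P|\le|\mathcal A|$. ∎

**Theorem 4.3.** *If $m=2+\ell(\lceil\log n\rceil+2)$, then $\kappa_{m-1}\le2\ell+a+1$.*

*Proof.* Put $y=\ell+a+1$. The two lemmas give $x_{i+\ell}\le y+x_i-x_{i+\ell}$, that is,
$$x_{i+\ell}-y\le\tfrac12(x_i-y).$$
Since $x_1\le n$, we get $x_i\le y$ for $i=1+\ell(\lceil\log n\rceil+1)$. Now $i+\ell=m-1$, and Lemma 4.2 gives $\kappa_{m-1}\le\ell+y$. ∎

## 5 Detecting an irrelevant vertex

*Proof of Theorem 1.2.* Take $t$ from Lemma 3.2 and test whether $G$ has a $K_t$-minor. If it does, that lemma finds an irrelevant vertex.

Otherwise take $a$ from Proposition 2.6, put $p=2\ell+2a+1$, and take $m$ from Theorem 4.3. Run the algorithm of Proposition 2.6 with $k=p$ and $d=d(p)$. If it returns a tree-decomposition, its width is $O(\log|G|)$ and we are done. Suppose it returns a nest and a $(p,d(p))$-centre $v$. We show that $v$ is irrelevant.

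Let $X$ be a minimum solution for $G-v$ and use the notation of Section 4. Put $K=K_{m-1}$ and $S=A\cup Z_{m-1}$. Then $K$ is blank, $N(K)\subseteq S\cup X$, and $|S|\le p$ by Theorem 4.3.

Moreover, $K\supseteq U_{m-1}\supseteq V(C_m)\cup U_m$. Hence $G[K\cup S]$ is an extension of the nest, and $S$ avoids $U_m$. As $v$ is a centre, Lemma 3.1 applies and gives
$$\mathsf{opt}(G,R)\le|X|=\mathsf{opt}(G-v,R).$$

The sets $K$ and $S$ depend on $X$, but $v$ does not, so the algorithm never needs them. All subroutines run in time polynomial in $|G|$ with an absolute degree. ∎

## 6 A single-exponential algorithm for treewidth

In this section $\mathcal F$ is any finite family, and $t,b$ are fixed. Every boundaried graph that we reduce is $K_t$-minor-free and has bidimensionality at most $b$. The graphs $O$ in the definition of $\equiv$ remain arbitrary.

### 6.1 Small representatives

**Lemma 6.1.** *There are a constant $c_1$ and a polynomial-time algorithm that, given $J$ with boundary $S$, either certifies that $\mathsf{tw}(J)\le c_1\sqrt{|S|+1}$ or finds $v\notin S$ with $J-v\equiv J$.*

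*Proof.* Apply Proposition 2.6 with $m$ a large constant times $\sqrt{|S|+1}$. Unless the treewidth is small, we obtain a set $A$ with $|A|\le a$ and a mesh of order at least $2m$ that is flat in $J-A$ and has a blank compass. It contains $|S|+1$ submeshes of a large constant order with pairwise disjoint compasses. Choose one whose compass avoids $S$.

Let $J_1$ consist of the part of $J-A$ drawn in the disc of this submesh, together with $A$ and the edges joining $A$ to this part or to itself. In $J_1$, colour red exactly $A$ and the vertices on the boundary of the disc.

This annotated graph has bidimensionality bounded in terms of $a$. To see this, take an all-red model that avoids $A$, and replace each cell of the rendition by a clique on its at most three nodes. We obtain a model in a plane graph in which all branch sets meet the outer face. So the modelled graph is outerplanar and is not a $3\times3$ grid. A large all-red grid would contain a $3\times 3$ subgrid whose branch sets avoid $A$.

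If the order of the submesh is large enough, Proposition 2.6 applied to $J_1$ with $m=1$ therefore returns a nest with an $(h,h)$-centre $v$. Its set $U_1$ lies strictly inside the disc. Thus $U_1$ avoids $S$ and the red vertices of $J$, and every $O\oplus J$ is an extension of the nest.

Given a model of a member of $\mathcal F$ in $O\oplus J$, choose a red vertex in each red branch set as a boundary vertex. These at most $h$ vertices lie outside $U_1$. Hence there is also a model avoiding $v$. ∎

Put $\gamma=2c_1+1$ and $s_0=3(40\gamma)^2$. A *piece* of $J$ is a pair $(K,D)$ of disjoint vertex sets such that $K$ avoids the boundary of $J$ and $N(K)\subseteq D$. Its graph is $J[K\cup D]$ with boundary $D$. We use two rules.

- **(R1)** If Lemma 6.1 returns a vertex for the graph of some piece, delete this vertex.
- **(R2)** If a piece has $|D|\le s_0$, and deleting a vertex of $K$ or contracting an edge with an end in $K$ preserves the profile of its graph, perform this operation.

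Each rule produces an equivalent rooted minor of $J$ with fewer vertices. We call $J$ *reduced* if neither rule applies. By trying all pieces, we can reduce any $J$ in time $2^{O(|J|)}$.

**Lemma 6.2.** *A reduced graph with boundary $S$ has $O(|S|+1)$ vertices.*

*Proof.* Consider first a piece with $|D|\le s_0$. Its graph has no rooted minor with fewer vertices and the same profile. Otherwise the first vertex deletion or contraction towards that minor would be allowed by (R2). There are finitely many profiles, and by Proposition 2.3 each has finitely many minimal graphs. Hence $|K|\le\lambda$ for a constant $\lambda\ge1$.

We prove by induction that every piece with $s=|D|\ge s_0/3$ satisfies
$$|K|\le\lambda(s-20\gamma\sqrt s).$$
This holds for $s\le s_0$, because the bracket is at least $1$.

Let $s>s_0$. As (R1) does not apply, the graph of the piece has treewidth at most $c_1\sqrt{s+1}$. So it has a separation $(L_1,L_2)$ whose separator $Z$ has at most $\gamma\sqrt s$ vertices, such that each $L_i\setminus Z$ contains at most $2s/3$ vertices of $D$.

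The pairs $\big((K\cap L_i)\setminus Z,\ (D\cap L_i)\cup Z\big)$ are pieces. Their boundary sizes satisfy $s/3\le s_i\le3s/4$ and $s_1+s_2\le s+2\gamma\sqrt s$. By induction,
$$|K|\le\lambda\big(s+2\gamma\sqrt s-40\gamma\sqrt{s/3}\big)+\gamma\sqrt s\le\lambda(s-20\gamma\sqrt s).$$
Finally, apply these bounds to the piece $(V(J)\setminus S,S)$. ∎

### 6.2 Placing boundaries on trees

The next lemma is an algorithmic form of the premesh construction in [DGJT99].

**Lemma 6.3.** *Given a connected graph $G$ and a tree-decomposition of width $w$, one can construct in polynomial time a rooted tree of connected vertex sets, called territories, with root $V(G)$. Each territory $C$ has a bag $B$ such that*

1. *$N(C)\subsetneq B\subseteq C\cup N(C)$ and $|B|\le5w+8$;*
2. *the children of $C$ are the components of $G[C\setminus B]$;*
3. *the children fall into two groups, and for each non-empty group some subcubic tree in $G$ contains $B$ and avoids all territories of the group.*

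*Proof.* For the root, let $B$ be a single vertex. For every other territory we maintain the following invariant. We have $|N(C)|\le4w+7$, and $N(C)$ lies on a subcubic tree $\tau$ in $G-C$. All vertices of $N(C)$ have degree at most $2$ in $\tau$, and one of them has degree at most $1$.

*Case 1: $|N(C)|<4w+7$.* Take $u\in N(C)$ of degree at most $1$ in $\tau$, and a neighbour $u'\in C$ of $u$. Put $B=N(C)\cup\{u'\}$, and use the tree $\tau+uu'$ for all children. Since $C$ is connected, every child is adjacent to $u'$. So the invariant is kept.

*Case 2: $|N(C)|=4w+7$.* Deleting a suitable bag of the given decomposition leaves at most $2w+3$ vertices of $N(C)$ in each component. By grouping these components we find disjoint sets $Y_1,Y_2\subseteq N(C)$ of size $w+2$ that are separated by at most $w+1$ vertices.

Consider the graph on $C\cup Y_1\cup Y_2$ formed by the edges with an end in $C$. In it, take a maximum family of disjoint $Y_1$–$Y_2$ paths and a separator $Z$ with one vertex on each path. Then $|Z|\le w+1$. Both sets $Y_i\setminus Z$ are non-empty and $C$ is connected, so $Z$ meets $C$. Put $B=N(C)\cup Z$.

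No child has neighbours in both $Y_1\setminus Z$ and $Y_2\setminus Z$. Assign each child to a group $i$ such that it has no neighbour in $Y_i\setminus Z$. Let $\tau_i$ arise from $\tau$ by adding, for each $z\in Z\cap C$, the segment of its path from $Y_i$ to $z$.

These segments are disjoint and start in $Y_i\setminus Z$, so $\tau_i$ is a subcubic tree containing $B$. The interior of each segment, if non-empty, lies in a child adjacent to $Y_i\setminus Z$. Hence $\tau_i$ avoids group $i$.

A child $C'$ in group $i$ satisfies $N(C')\subseteq(N(C)\setminus Y_i)\cup Z$. This set has at most $4w+6$ vertices, all of degree at most $2$ in $\tau_i$. As $C$ is connected, $N(C')$ contains a vertex of $Z\cap C$, and such a vertex is a leaf of $\tau_i$. So the invariant is kept.

Every bag uses a new vertex, so there are at most $|G|$ territories. ∎

**Lemma 6.4.** *Let $G$ be $K_t$-minor-free, and let $K,S$ be disjoint vertex sets with $|S|\le5w+8$. Suppose that a subcubic tree in $G-K$ contains $S$. Then there are $2^{O(w+1)}$ pairs $(Y,J)$ such that $Y\subseteq S$ and $J$ is a reduced rooted minor of $G[K\cup S]-Y$ with boundary $S\setminus Y$. Here $J$ is counted up to isomorphisms fixing the boundary.*

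*Proof.* Prune the leaves of the tree outside $S$ and suppress its degree-two vertices outside $S$. This gives a fixed subcubic tree $\tau$ on at most $2|S|$ vertices.

The model of $J$ meets the original tree only in $S\setminus Y$. So $J\cup\tau$ is a minor of $G$. By Lemma 6.2 it has $O(w+1)$ vertices, and being $K_t$-minor-free it has $O(w+1)$ edges.

There are $2^{O(w+1)}$ unlabelled $K_t$-minor-free graphs of this order [AFS12]. With $O(1)$ further bits per vertex and per edge, we record the colours and membership in $J$, $\tau$ and $Y$.

It remains to identify the marked tree with the fixed tree $\tau$. A subcubic tree has at most $6\cdot2^{|\tau|}$ automorphisms, so there are $2^{O(w+1)}$ ways to do so. These data determine $(Y,J)$. ∎

### 6.3 The dynamic program

*Proof of Theorem 1.4.* We may assume $w\ge1$. Let $K,S$ be disjoint with $N(K)\subseteq S$. For $Y\subseteq S$ and $X\subseteq K$, let $G_{Y,X}$ be $G[K\cup S]-Y-X$ with boundary $S\setminus Y$.

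A *table* for $(K,S)$ is a list of triples $(Y,J,X)$ with the following properties.

- In each triple, $J$ is a reduced rooted minor of $G_{Y,X}$, and $J\equiv G_{Y,X}$.
- For all $Y,X$ there is a triple $(Y,J,X')$ with $|X'|\le|X|$ and $J\equiv G_{Y,X}$.
- No two triples have the same $Y$ and isomorphic $J$.

Apply Lemma 6.3 to each component of $G$, and process the territories from the leaves upwards. Consider a territory $C$ with bag $B$.

For each group, start with the table for $(\emptyset,B)$, which consists of the triples $(Y,G[B]-Y,\emptyset)$. Then add the children $C'$ of the group one at a time. To add $C'$, combine each current triple with each triple for $(C',N(C'))$ that deletes the same vertices of $N(C')$. We glue the two graphs, unite the two sets $X$, and reduce. Among triples with the same $Y$ and isomorphic graphs, we keep one with smallest $X$.

Next, combine the tables of the two groups in the same way. In each result, move $Y\cap C$ into $X$, shrink the boundary to $N(C)\setminus Y$, reduce, and remove duplicates. This gives a table for $(C,N(C))$. Finally, combine the tables of the components of $G$, all of which have empty boundary.

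Gluing and shrinking the boundary preserve both equivalence and the rooted minor relation. So the table properties hold by induction. The optimum is the smallest $|X|$ in a triple of the last table whose graph is $\mathcal F$-free.

By Lemma 6.3, every stored table with a non-empty boundary satisfies the hypothesis of Lemma 6.4. It therefore has $2^{O(w)}$ entries. Tables with empty boundary have constant size by Lemma 6.2.

Each glued graph has $O(w)$ vertices and is a red-minor of $(G,R)$. It can be reduced in time $2^{O(w)}$, and isomorphism can be tested within the same bound [BL83]. There are $O(|G|)$ table operations. ∎

## 7 The complexity dichotomy

*Proof of Theorem 1.1.* Suppose that $\mathcal C$ excludes a planar annotated graph. That graph is a red-minor of some all-red grid, so $\mathcal C$ has bidimensionality at most a constant $b$.

Given an $n$-vertex instance, apply Theorem 1.2 repeatedly. Deleting vertices does not increase the bidimensionality. After at most $n$ rounds we have a $K_t$-minor-free instance with the same optimum and a tree-decomposition of width $O(\log n)$. Theorem 1.4 solves it in time $n^{O(1)}$.

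Now suppose that $\mathcal C$ contains all planar annotated graphs. On instances $(G,V(G))$, the task is to delete vertices so that no underlying graph of a member of $\mathcal F$ remains as a minor. This property is hereditary. It holds for all edgeless graphs and fails for all large grids. Vertex deletion for such a property is NP-hard on planar graphs [LY80]. Membership in NP follows from Proposition 2.2. ∎

## 8 The limits of the method

In both parts of Theorem 1.3 we construct an instance $(G,R)$ in which every induced subgraph with the same optimum has large treewidth. A minimal such subgraph has no irrelevant vertex, and its order and bidimensionality are at most those of $(G,R)$.

*Proof of Theorem 1.3(1).* Take an $r\times r$ grid whose first column is red, and let $z_1,\dots,z_r$ be its last column. Add blank cliques $Q_1,\dots,Q_r$ of size $2h$. Join each $Q_i$ completely to $z_i$ and, for $i<r$, to $Q_{i+1}$.

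*The bidimensionality is bounded.* Take a model of an all-red grid. Contract each component of the intersection of a branch set with the first $r-1$ columns, and delete the unused vertices of these columns. Every contracted vertex is red or adjacent to some $z_i$.

So the remaining plane part, together with one new vertex in its outer face, has radius at most $2$. It therefore has treewidth at most $7$ [RS84]. Adding $Q_i\cup Q_{i+1}$ to every bag that contains $z_i$ gives a tree-decomposition of width $O(h)$ for the whole contracted graph. The modelled grid is a minor of this graph, so its order is $O(h)$.

*The optimum is at least $r-h$.* Let $|X|<r-h$. Call an index $i$ *blocked* if $|X\cap Q_i|>h$, and let $\beta$ be the number of blocked indices. At most $|X|-(h+1)\beta$ rows meet $X$. Hence the number of unblocked indices whose row avoids $X$ is at least
$$r-\beta-|X|+(h+1)\beta>h(\beta+1).$$

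So some interval of unblocked indices contains $h$ such rows. Its cliques contain $h$ disjoint, pairwise adjacent paths that avoid $X$ and run through the whole interval. Attaching one row to each path gives an all-red $K_h$, which contains every member of $\mathcal F$. Thus $X$ is not a solution.

*The treewidth stays large.* Let $G'$ be an induced subgraph with the same optimum. Deleting any one column leaves all red components inside the grid. Their union is red-outerplanar, hence $\mathcal F$-free. So every column has at least $r-h$ vertices in $G'$.

At most $hr$ grid vertices are therefore missing. Tiling the grid by squares of side $\lfloor\sqrt{r/(4h)}\rfloor$ shows that, for large $r$, one square is intact. Thus $\mathsf{tw}(G')=\Omega(\sqrt r)$, while $|G|=O(r^2)$. ∎

*Proof of Theorem 1.3(2).* Let $H$ consist of two copies of $K_4$, the *bottom* and the *top*, joined by two disjoint edges. One bottom vertex that is not on these edges is red. One top vertex that is not on these edges is called the *hub*. The graph $H$ is $2$-connected and red-outerplanar.

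For $1\le i<2^q$, let $\nu(i)$ be the largest $j$ such that $2^{j-1}$ divides $i$. *Tower* $i$ is a copy of $H$ in which the two joining edges are replaced by a ladder, with rungs at levels $1,\dots,\nu(i)-1$.

Place the towers side by side. If $\nu(i)=j$, join the hub of tower $i$ to the nearer end of the level-$j$ rung in each of the towers $i\pm2^{j-1}$ that exists. The resulting graph is planar with all red vertices on the outer face. So its bidimensionality is at most $2$. It has $O(2^q)$ vertices.

Every solution meets every tower. Consider deleting all hubs, or deleting all hubs but one together with a ladder vertex of the exceptional tower. In both cases, all remaining edges between towers are bridges. Moreover, each block becomes outerplanar after removing one red vertex or one hub. So no block contains two disjoint $K_4$-minors, and no block contains $H$.

These sets are therefore optimal solutions. Hence every hub and every ladder vertex lies in an optimal solution, and belongs to every induced subgraph with the same optimum.

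For each $j\le p:=\lfloor q/2\rfloor$, the level-$j$ rungs and the hubs of the towers with $\nu(i)=j$ form a path. At least $p$ towers have $\nu(i)>p$, and their left sides cross these $p$ paths in order. This gives a $p\times p$ grid minor, so the treewidth is at least $p$. ∎

## 9 Conclusion

For every anchored family with a red-outerplanar member, bidimensionality marks the boundary of tractability of annotated deletion on red-minor-closed classes. These are also exactly the anchored families for which irrelevant vertices reduce the treewidth to a logarithm.

The main remaining question concerns the other anchored families. In the instances of Theorem 1.3(1), long minimum cuts give near-optimal solutions, and we do not know whether the problem is NP-hard at constant bidimensionality for any such family. A positive result would have to combine our dynamic program with cut algorithms.

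The exponent of our algorithm depends on the bidimensionality. We leave open whether this is necessary, already for *Multiway Cut* with deletable terminals. It would also be interesting to treat *Subset Feedback Vertex Set*, whose target class is not closed under red-minors.
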